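\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Solvable flag-transitive groups of $2$-designs]{The $2$-$(v,k,\lambda)$ designs with a solvable flag-transitive, point-imprimitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}
\keywords{$2$-design; flag-transitive design; imprimitive group; solvable group}

\begin{abstract}
We determine the structure of all but finitely many $2$-designs with a solvable flag-transitive, point-imprimitive automorphism group, making no assumption on their parameters. Every block misses exactly one class of each maximal invariant partition, and either $(v,k)=(4^m,2^{m-1}(2^m-1))$ or $\lambda$ is exponential in a power of $v$. For solvable groups this gives the sharp form of Davies' bound on $k$, which is linear in $\lambda$. We also prove, without exceptions, that a flag-transitive group of odd order is point-primitive.
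\end{abstract}

\maketitle

\section{Introduction and Main Result}

By a $2$-$(v,k,\lambda)$ \emph{design} $\D$ we mean a set of $v$ points together with a non-empty set of $k$-subsets, the \emph{blocks}, which covers every pair of points exactly $\lambda$ times. We always assume that $2\leq k<v$. We write $b$ for the number of blocks and $r$ for the number of blocks through a point. Fisher's inequality states that $r\geq k$, and $\D$ is \emph{symmetric} when $r=k$. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it has one orbit on incident point-block pairs. It is \emph{point-imprimitive} if it preserves a partition $\Sigma$ of the points into $d>1$ classes of size $c>1$. We call $\Sigma$ \emph{maximal} if the group $G^{\Sigma}$ induced on the classes is primitive.

Higman and McLaughlin \cite{HM} showed in 1961 that flag-transitivity forces point-primitivity when $\lambda=1$. Further arithmetical criteria are due to Dembowski \cite[2.3.7]{Demb} and Kantor \cite{Ka1}. Imprimitive examples exist for larger $\lambda$, but Davies \cite{Da} proved that their block size is bounded in terms of $\lambda$, and Devillers and Praeger \cite{DP} obtained $k\leq 2\lambda^{2}(\lambda-1)$. More is known in the symmetric case. Following O'Reilly Regueiro \cite{ORR} and Praeger and Zhou \cite{PZ}, the examples with $\lambda\leq10$ or $k>\lambda(\lambda-3)/2$ were determined by Mandi\'c and \v{S}uba\v{s}i\'c \cite{MS} and by Montinaro \cite{Mo1,Mo2}.

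These classifications restrict the parameters. Here the parameters are arbitrary and $\D$ need not be symmetric. We assume instead that $G$ is solvable, as Foulser \cite{Fo} did for affine planes. The subgroup structure of the simple groups gives no information in this case, and the semilinear $1$-dimensional groups, which flag-transitive classifications usually leave aside, have to be dealt with. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $v_0$ with the following property. Let $\D$ be a $2$-$(v,k,\lambda)$ design with $v>v_0$, and let $G$ be a solvable flag-transitive automorphism group of $\D$ preserving a maximal partition $\Sigma$ into $d$ classes of size $c$. Then each block is disjoint from exactly one class and meets each of the others in $\ell$ points, where
\begin{equation}\label{dformula}
d=1+\frac{\ell(c-1)}{c-\ell}.
\end{equation}
The number $d$ is a prime power, $G^{\Sigma}$ is a $2$-transitive subgroup of $A\Gamma L_1(d)$, and one of the following holds:
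\begin{enumerate}
\item $c=d=2^{m}$ and $\ell=2^{m-1}$, so that $(v,k)=(4^m,2^{m-1}(2^m-1))$.
\item $\lambda>2^{v^{1/7}}$.
\end{enumerate}
\end{theorem}

The first assertion has a converse, so that the possible pairs $(v,k)$ are described by a recursion. Call $(v,k)$ \emph{admissible} if some $2$-design with $v$ points and block size $k$ has a solvable flag-transitive group.

\begin{corollary}\label{param}
Let $v>v_0$. There is a $2$-design with $v$ points, block size $k$ and a solvable flag-transitive, point-imprimitive group if and only if $(v,k)=(cd,\ell(d-1))$, where $(c,\ell)$ is admissible and the number $d$ given by \eqref{dformula} is a prime power.
\end{corollary}

The second assertion replaces the cubic bound of \cite{DP} by the best possible one.

\begin{corollary}\label{davies}
Under the hypotheses of Theorem \ref{main},
\[
k\leq 2\lambda+\tfrac12\left(1+\sqrt{4\lambda+1}\right).
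\]
Equality holds if and only if $\D$ is symmetric, and then $\D$ has parameters
\[
\left(4^m,\ 2^{m-1}(2^m-1),\ 2^{m-1}(2^{m-1}-1)\right).
\]
For every $m\geq2$ there is a symmetric design with these parameters and with a solvable flag-transitive, point-imprimitive group.
\end{corollary}

Amarra, Devillers and Praeger \cite{ADP} used symmetric groups to build flag-transitive $2$-designs with arbitrarily long chains of invariant partitions. For solvable groups the same question turns out to be a problem on generalized Fermat primes.

\begin{corollary}\label{chains}
The following are equivalent:
\begin{enumerate}
\item Solvable flag-transitive groups of $2$-designs preserve arbitrarily long chains of partitions of the points.
\item For every $h$ there is an integer $x\geq2$ such that $x+1,\,x^2+1,\,x^4+1,\dots,x^{2^h}+1$ are all prime.
\end{enumerate}
\end{corollary}

Finally, for groups of odd order the theorem of Higman and McLaughlin holds for every $\lambda$ and every $v$.

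\begin{theorem}\label{odd}
A flag-transitive automorphism group of odd order of a $2$-design is point-primitive.
\end{theorem}

Symmetric designs whose blocks miss a single class were constructed by Cameron and Praeger \cite{CP2}, and Theorem \ref{main} shows that solvability forces this pattern. The examples in Corollary \ref{davies} are Kantor's symplectic designs \cite{Ka2}, which were shown in \cite{CP2} to have flag-transitive, point-imprimitive groups. The wreath product construction behind Corollary \ref{param} goes back to \cite{CP1}.

Theorem \ref{main} has two limitations. First, it says nothing about non-solvable groups, and it is false for them. For instance, $\Gamma L_n(4)$ is flag-transitive on the complements of the hyperplanes of $PG_{2n-1}(2)$ (see \cite{CK}), and each block misses $(4^{n-1}-1)/3$ classes. Secondly, small exceptions exist (Remark \ref{exception}) and we do not list them, although $v_0$ is effectively computable.

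The proof is organized as follows. In Section \ref{prelim} we note that a block meets more than half of the classes, and we deduce Theorem \ref{odd}. In Section \ref{further} we show that a flag-transitive group of a design with such large blocks preserves no product structure. It follows that $G^\Sigma\leq A\Gamma L_1(d)$, and a divisibility argument leaves two types of design. The second type is excluded in Section \ref{typetwo} by examining the design induced on a class. In Section \ref{typeone} the dichotomy of Theorem \ref{main} is obtained by estimating the order of a Fitting subgroup from above and from below. The corollaries are proved in Section \ref{examples}. The classification of the finite simple groups is not used; Theorem \ref{odd} relies on the Odd Order Theorem \cite{FT}.

\section{Preliminary reductions}\label{prelim}

Throughout, $G$ is a flag-transitive automorphism group of $\D$, and we write
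\[
\frac{r}{\lambda}=\frac{v-1}{k-1}=\frac{a}{a'}\qquad\text{with }\gcd(a,a')=1 .
\]
Thus $a>a'$. The first two lemmas collect standard facts (compare \cite{CZ,DP,PZ}) in the form we need.

\begin{lemma}\label{tact}
Let $x$ be a point of a block $B$, and let $\Gamma$ be a $G_x$-invariant set of points with $x\notin\Gamma$. Then $a|B\cap\Gamma|=a'|\Gamma|$. In particular, $a$ divides $|\Gamma|$.
\end{lemma}

\begin{proof}
The $r$ blocks through $x$ form a $G_x$-orbit, so they all meet $\Gamma$ in the same number of points. Counting the flags $(y,B')$ with $y\in\Gamma$ and $x\in B'$ gives $r|B\cap\Gamma|=\lambda|\Gamma|$.
\end{proof}

Let $\Sigma$ be a $G$-invariant partition into $d>1$ classes of size $c>1$. By flag-transitivity all non-empty intersections of a block with a class have the same size $\ell$. So each block meets $s=k/\ell$ classes and misses $e=d-s$ classes. Put
\[
\omega=d-1-e\ell .
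\]
For $\Delta\in\Sigma$, let $\D_\Delta$ have point set $\Delta$ and, as blocks, the distinct non-empty sets $B\cap\Delta$. Let $\D^\Sigma$ have point set $\Sigma$ and, as blocks, the distinct sets $\{\Delta\in\Sigma:B\cap\Delta\neq\varnothing\}$.

\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item $\ell-1=(c-1)a'/a$ and $\omega=(d-1)a'/a$.
\item $c\,\omega=\ell(s-1)$ and $(c-\ell)\,\omega=e\ell(\ell-1)$.
\item $2\leq\ell<c$, $\ \omega>0$ and $d/2<s<d$.
\item $a^2<v<d^3$.
\item $\D_\Delta$ and $\D^\Sigma$ are $2$-designs, on which $G_\Delta^\Delta$ and $G^\Sigma$ respectively act flag-transitively. The ratio $a/a'$ is the same for $\D_\Delta$ as for $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Delta$. Lemma \ref{tact}, applied to $\Delta\setminus\{x\}$ and to the complement of $\Delta$, gives $\ell-1=(c-1)a'/a$ and $\ell(s-1)=c(d-1)a'/a$. Hence
\[
\omega=\ell(s-1)-(\ell-1)(d-1)=(d-1)a'/a .
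\]
This proves (1) and the first equation in (2). The second follows from $s-1-\omega=e(\ell-1)$.

As $0<a'/a<1$, we have $2\leq \ell<c$ and $0<\omega<d-1$. So $0<e\ell<d-1$, which gives (3). By (1), $a$ divides $c-1$ and $d-1$, and $c-1=(\ell-1)(d-1)/\omega<(d-1)^2$. This gives (4).

Any two classes are both met by exactly $\lambda c^2/\ell^2$ blocks. By transitivity, every block of $\D^\Sigma$ arises from the same number of blocks of $\D$, and similarly for $\D_\Delta$. So both are $2$-designs. Flag-transitivity is inherited from $\D$, and the last assertion follows from (1).
\end{proof}

We need two facts on solvable permutation groups.

\begin{lemma}\label{solv}
Let $X$ be a solvable primitive group. Then its degree is a prime power $p^n$, and one of the following holds:
\begin{enumerate}
\item $X\leq A\Gamma L_1(p^n)$.
\item $p^n=Q^m$ with $m\geq2$, and $X\leq S_Q\wr S_m$ in product action.
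\item $p^n=Q^m$ with $m\geq2$, and a point stabilizer has order at most $Q\,n^{3+4\log_2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X=V\rtimes H$, where $V=\F_p^n$ and $H$ is irreducible. If $H$ is imprimitive as a linear group, then (2) holds. Otherwise $H$ lies in a maximal solvable subgroup $\hat H$ of $GL_n(p)$, and $\hat H$ is primitive. By Suprunenko's theorem (\cite[\S\S19--20]{Su}; see also \cite[Section 2]{Se}), $p^n=Q^m$ and $\hat H$ has normal subgroups $U\leq F\leq A$ with the following properties: $U$ is the multiplicative group of a subfield of order $Q$ of $\mathrm{End}(V)$, $A=C_{\hat H}(U)$, $|F:U|=m^2$, and $A/F$ embeds in $\mathrm{Aut}(F/U)$.

If $m=1$, then (1) holds. Otherwise (3) holds, since $m\leq n$, $|\hat H:A|\leq n$ and $|\mathrm{Aut}(F/U)|\leq(m^2)^{2\log_2m}$.
\end{proof}

Note that the factor $n^{3+4\log_2n}$ is $(p^n)^{o(1)}$ as $p^n\to\infty$.

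\begin{lemma}\label{orbit}
Every orbit of a subgroup $K$ of $A\Gamma L_1(p^n)$ on $\F_{p^n}$ has length $w\gamma t$, where $w,\gamma,t$ are positive integers with $w\mid p^n$, $t\leq n$ and $w\equiv p^n\equiv1\pmod\gamma$.
\end{lemma}

\begin{proof}
Let $W$ be the group of translations in $K$, let $w=|W|$, and let $K_0=K\cap AGL_1(p^n)$. Then $K_0/W$ is identified with a subgroup $C$ of $\F_{p^n}^*$. Since $C$ acts semiregularly on the non-zero elements of $W$, its order divides $w-1$ as well as $p^n-1$. A $K$-orbit is a union of $t\leq|K:K_0|\leq n$ orbits of $K_0$ of equal length. This length is a multiple of $w$ and a divisor of $w|C|$.
\end{proof}

The inequality $d/2<s<d$ already settles the groups of odd order.

\begin{lemma}\label{half}
Let $V$ be a finite vector space over $\F_p$, with $p$ odd, and let $K\leq AGL(V)$ be a solvable group of odd order. Then either $K$ is transitive on $V$, or all its orbits have length less than $|V|/2$.
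\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Let $W$ be a maximal proper subspace invariant under the linear part of $K$, and let $\bar K$ be the affine group induced on $\bar V=V/W$. The linear part of $\bar K$ is irreducible, so $\bar K$ contains either all translations or only the trivial one.

In the first case $K$ is transitive on the cosets of $W$. Each $K$-orbit $O$ then meets $W$ in a single orbit of the stabilizer of $W$, of length $|O||W|/|V|$, and induction applies.

In the second case $\bar K$ is isomorphic to its linear part. We claim that it fixes a point. This is clear if $\bar K=1$. Otherwise, by irreducibility, a minimal normal subgroup of $\bar K$ is a $p'$-group whose linear part fixes no non-zero vector. It therefore has exactly one fixed point, namely the average of any of its orbits, and $\bar K$ fixes this point. Take it as the origin. As $|\bar K|$ is odd, $x$ and $-x$ lie in different orbits for all $x\neq0$. So every $\bar K$-orbit has length at most $(|\bar V|-1)/2$, and the assertion follows.
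\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Suppose that $G$ has odd order and is point-imprimitive, and let $\Sigma$ be a maximal partition. By \cite{FT}, $G$ is solvable, so $G^\Sigma$ is an affine group of odd degree $d$. The stabilizer of a block of $\D^\Sigma$ has an orbit of length $s$ with $d/2<s<d$. This contradicts Lemma \ref{half}.
\end{proof}

\section{Further Reductions}\label{further}

In Sections \ref{further}--\ref{typeone}, $G$ is solvable and $\Sigma$ is maximal. The word \emph{large} means larger than a suitable absolute constant. By Lemma \ref{basic}(4), $d$ is large whenever $v$ is. This section establishes the following reduction.

\begin{theorem}\label{red}
If $v$ is large, then $G^\Sigma\leq A\Gamma L_1(d)$ and one of the following holds:
\begin{enumerate}
\item $e=1$.
\item $d=R^2$ and $e=R$ for some prime power $R$.
\end{enumerate}
\end{theorem}

We say that $\D$ is of \emph{type 1} or \emph{type 2} accordingly. The first step does not need solvability.

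\begin{proposition}\label{product}
Let $X$ be flag-transitive on a $2$-design with $d$ points and block size $s>d/2$. Then $X$ is not contained in $S_Q\wr S_m$ in product action, where $d=Q^m$ and $Q,m\geq2$.
\end{proposition}

\begin{proof}
Suppose otherwise. The points are the words $x=(x_1,\dots,x_m)$ over an alphabet of size $Q$. Let $S$ be a block and $K$ its stabilizer, and put $A_i=\{x_i:x\in S\}$. We first show that every symbol of $A_i$ occurs in position $i$ in exactly $s/|A_i|$ words of $S$.

The group $K$ permutes the pairs $(i,\alpha)$ consisting of a position and a symbol. Let $O$ be an orbit on such pairs. It involves some number $n$ of positions, with the same proportion $\pi$ of the symbols in each. As $K$ is transitive on $S$, the number $j$ of positions $i$ with $(i,x_i)\in O$ is the same for all $x\in S$. The proportion of all words with this value of $j$ is $P_j=\binom nj\pi^j(1-\pi)^{n-j}$, so $P_j>1/2$. If $0<j<n$, then
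\[
P_{j-1}+P_{j+1}\geq2\sqrt{P_{j-1}P_{j+1}}=2P_j\sqrt{\frac{j}{j+1}\cdot\frac{n-j}{n-j+1}}\geq P_j ,
\]
which is impossible. Hence $j=0$ or $j=n$. So if $O$ contains one pair $(i,\alpha)$ with $\alpha\in A_i$, then it contains all of them, and our claim follows.

The number of positions in which two words agree is preserved by $X$. Since the images of $S$ form a $2$-design, the average of this number over the pairs of distinct words in $S$ equals its average over all pairs of distinct words. That is,
\[
\frac1{s-1}\sum_{i=1}^m\left(\frac{s}{|A_i|}-1\right)=\frac{m(d/Q-1)}{d-1},
\]
or equivalently
\begin{equation}\label{var}
\sum_{i=1}^m\left(\frac1{|A_i|}-\frac1Q\right)=\frac{m(Q-1)(d-s)}{Qs(d-1)} .
\end{equation}
Let $t=\sum_i(Q-|A_i|)$. Then $t\geq1$, and the left side of \eqref{var} is at least $t/(Q(Q-1))$. As $d-s<s$, we get $t(Q^m-1)<m(Q-1)^2$. But $Q^m-1\geq\binom m2(Q-1)^2$, so $m=2$ and $t=1$. Now \eqref{var} becomes $s(3Q-1)=2Q^2(Q-1)$. This is impossible, because $3Q-1$ is coprime to $Q$ and exceeds $2(Q-1)$.
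\end{proof}

\begin{lemma}\label{onedim}
If $v$ is large, then $G^\Sigma\leq A\Gamma L_1(d)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{solv} to $G^\Sigma$. Case (2) is excluded by Lemma \ref{basic} and Proposition \ref{product}. By flag-transitivity and Fisher's inequality for $\D^\Sigma$, the stabilizer of a class in $G^\Sigma$ has order at least $s>d/2$. In case (3) this order is at most $d^{1/2+o(1)}$, so that case is excluded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Let $d=p^n$. By Lemmas \ref{onedim} and \ref{orbit} we may write $s=w\gamma t$ and $d=wR$, where $t\leq n$ and $w\equiv R\equiv1\pmod\gamma$. Put $R=1+\nu\gamma$. From $\gamma t<R<2\gamma t$ we get $t\leq\nu<2n$. Moreover
\[
e=we_0,\quad \omega=wu-1,\qquad\text{where}\quad e_0=1+(\nu-t)\gamma,\quad u=R-e_0\ell\geq1 .
\]
Since $\omega$ is coprime to $w$, Lemma \ref{basic}(2) shows that
\begin{equation}\label{div}
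\omega\mid e_0\ell(\ell-1).
\end{equation}
Consequently
\begin{equation}\label{wu}
wu\leq e_0\ell^2<\ell R<R^2 .
\end{equation}
Thus $d<R^3<(2n\gamma)^3$. As $n\leq\log_2d$ and $d$ is large, we may assume that $\gamma>10n^3$.

Suppose that $\nu>t$. Then $\ell<R/e_0\leq\nu<2n$. Also $u=A\gamma-(\ell-1)$ with $A=\nu-(\nu-t)\ell$, so $A\geq1$ and $u>\gamma/2$. By \eqref{wu} we have $w<\ell R/u<8n^2<\gamma$, and hence $w=1$. Therefore $\omega=A\gamma-\ell$, and
\[
Ae_0=A+(\nu-t)A\gamma\equiv A+(\nu-t)\ell=\nu\pmod\omega .
\]
By \eqref{div}, $\omega$ divides the positive integer $\nu\ell(\ell-1)<8n^3$. This contradicts $\omega>\gamma-2n$.

So $\nu=t$, that is, $e_0=1$ and $e=w$. If $w=1$, then (1) holds. Let $w>1$. As $w$ and $R$ are powers of $p$, they are both powers of $R_0$, where $R_0-1=\gcd(w-1,R-1)$. Now $R_0>\gamma$ and $R<2n\gamma<\gamma^2$, so $R_0=R$. Since $w<R^2$ by \eqref{wu}, we obtain $w=R$, and (2) holds.
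\end{proof}

\section{The $2$-designs of type 2}\label{typetwo}

So far only the solvability of $G^\Sigma$ has been used. We now use that of $G_\Delta^\Delta$ to prove the following.

\begin{theorem}\label{T2}
If $v$ is large, then $\D$ is not of type 2.
\end{theorem}

Assume that $d=R^2$ and $e=R$. Put $u=R-\ell$, so that $u\geq1$ and $\omega=uR-1$. By Lemma \ref{basic}(2) there is a positive integer $y$ with
\begin{equation}\label{ydef}
y(uR-1)=\ell(\ell-1),\qquad c=\ell+Ry .
\end{equation}
Put $x=\ell-1-uy$. Substituting $R=\ell+u$ in \eqref{ydef} gives
\begin{equation}\label{xdef}
y(u^2-1)=\ell x .
\end{equation}
Hence $x\geq0$, so $uy<\ell$, and then \eqref{xdef} shows that $x<u$.

\begin{lemma}\label{sizes}
We have $a>R$ and $R<c<R^2$. Moreover, one of the following holds:
\begin{enumerate}
\item $u=1$, $y=\ell-1$ and $c$ is not a square.
\item $u>1$, $R<(u+1)^2$ and $c<2R^{3/2}$.
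\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{basic}(1) gives $(a-a')(R^2-1)=aR\ell$. So $R$ divides $a-a'$, and $a>R$. The bounds on $c$ follow from $1\leq y<\ell<R$.

If $u=1$, then $x=0$ and $y=\ell-1$. Thus $c=R^2-R-1$, which lies strictly between $(R-1)^2$ and $R^2$ because $R=\ell+1\geq3$.

Let $u>1$. Substituting $\ell=1+uy+x$ in \eqref{xdef} gives $x(x+1)=y(u^2-ux-1)$. The left side is at most $u(u-1)$ and the right side is at least $y(u-1)$, so $y\leq u$. Hence $R=u+1+uy+x\leq u^2+2u$. Also $y^2\leq uy<R$, and so $c<2R^{3/2}$.
\end{proof}

\begin{lemma}\label{inner}
If $v$ is large, then $c$ is a prime power and $G_\Delta^\Delta\leq A\Gamma L_1(c)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sizes}, $c$ is large and $a^2>c$. So $G_\Delta^\Delta$ is primitive, by Lemma \ref{basic}(4) applied to $\D_\Delta$. Suppose that it is as in case (2) or (3) of Lemma \ref{solv}, with $c=Q^m$. By Lemma \ref{tact}, in case (2) the number $a$ divides $m(Q-1)$, which is the number of words differing from a given word in exactly one position. In case (3) it divides the order of a point stabilizer. Either way, $a\leq c^{1/m+o(1)}$.

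If $u=1$, then $c$ is not a square, so $m\geq3$, contrary to $a^2>c$. If $u>1$, then $a>(c/2)^{2/3}$, contrary to $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A block of $\D_\Delta$ is an orbit of a subgroup of $G_\Delta^\Delta$. So, by Lemmas \ref{inner} and \ref{orbit},
\[
\ell=w\gamma t,\qquad w\mid c,\qquad w\equiv c\equiv1\pmod\gamma,\qquad t\leq2\log_2R .
\]
By \eqref{ydef}, $w$ divides both $Ry$ and $y(uR-1)$, and hence it divides $y$. Write $y=wz$. Then \eqref{xdef} and the inequality $uy<\ell$ become
\begin{equation}\label{zeq}
z(u^2-1)=\gamma tx,\qquad uz<\gamma t .
\end{equation}
Modulo $\gamma$ we have $\ell\equiv0$, $R\equiv u$ and $y\equiv z$. Therefore $uz\equiv c\equiv1$ and $x\equiv-2$. Multiplying the equation in \eqref{zeq} by $z$ then gives $z^2\equiv1$. In particular $\gamma\leq x+2\leq2u$, so that $z<2t$ by \eqref{zeq}.

If $z>1$, then $\gamma\leq z^2-1<4t^2$. If $z=1$, then $u=1+\gamma u_1$ with $0\leq u_1<t$, and \eqref{zeq} reads $u_1(u+1)=tx$. Hence $2u_1\equiv-2t\pmod\gamma$, and $\gamma\leq2(u_1+t)<4t$. In both cases
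\[
u<\gamma t<4t^3 .
\]
If $u>1$, then $R<16t^6$ by Lemma \ref{sizes}. If $u=1$, then $w$ divides both $\ell$ and $y=\ell-1$, so $w=1$ and $R=\gamma t+1\leq4t^3$. Since $t\leq2\log_2R$, both are impossible for large $R$.
\end{proof}

\section{The $2$-designs of type 1}\label{typeone}

Let $v$ be large. By Theorems \ref{red} and \ref{T2}, we have $e=1$ for every maximal partition $\Sigma$. A block stabilizer fixes one class and is transitive on the others, so $G^\Sigma$ is a $2$-transitive subgroup of $A\Gamma L_1(d)$, where $d=p^n$. Lemma \ref{basic}(2) gives
\begin{equation}\label{eone}
c(d-1-\ell)=\ell(d-2),
\end{equation}
which is equivalent to \eqref{dformula}. The rest of Theorem \ref{main} will be deduced from the case in which $G_\Delta^\Delta$ is primitive.

\begin{theorem}\label{T1}
If $v$ is large and $G_\Delta^\Delta$ is primitive, then one of the following holds:
\begin{enumerate}
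\item $c=d=2^m$ and $\ell=2^{m-1}$.
\item $\log_2b\geq d^{\,1/2-o(1)}$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Here $c=q^j$ for a prime $q$. In the next three lemmas we assume the hypotheses of Theorem \ref{T1} and that $q\neq p$. Let $N$ be the Fitting subgroup of $G$.

\begin{lemma}\label{fitting}
$N$ is a self-centralizing elementary abelian $q$-group. It fixes every class and induces translations on it.
\end{lemma}

\begin{proof}
Let $E$ be a minimal normal subgroup of $G$, and suppose that $E^\Sigma\neq1$. Then $E$ is abelian and acts faithfully and transitively on $\Sigma$, hence regularly. Its orbits form an invariant partition $\Sigma^*$ into $c$ classes of size $d$, each of which meets $\Delta$ in one point. Thus $G_\Delta$ acts on $\Sigma^*$ as it does on $\Delta$, and $\Sigma^*$ is maximal. So a block misses exactly one class of $\Sigma^*$, and meets each of the others in $\ell^*$ points, say. Then $\ell(d-1)=k=\ell^*(c-1)$, while $(\ell-1)(d-1)=(\ell^*-1)(c-1)$ by Lemma \ref{basic}(1). Subtracting, we get $c=d$, contrary to $q\neq p$.

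Hence $E$ fixes every class. It induces a non-trivial normal subgroup of the primitive group $G_\Delta^\Delta$, so it is a $q$-group. As this holds for every $E$, the group $N$ is a $q$-group. Now $O_q(G^\Sigma)=1$, and $O_q(G_\Delta^\Delta)$ is the translation group of $\Delta$. So $N$ fixes every class and induces translations on it, and in particular $N$ is elementary abelian. Finally, $C_G(N)\leq N$ because $G$ is solvable.
\end{proof}

\begin{lemma}\label{lower}
If $|N|=q^D$, then $D^2\geq(d-1)/n$.
\end{lemma}

\begin{proof}
Let $V$ be the translation subgroup of $G^\Sigma$, and let $P_1$ be a Sylow $p$-subgroup of its preimage in $G$. By $2$-transitivity, $G^\Sigma$ contains the multiplication by a field element of order $f\geq(d-1)/n$. By the Frattini argument, some $g\in N_G(P_1)$ acts on $V$ as a multiplication of order $f$. Replacing $g$ by a suitable power, we may assume that it is a $p'$-element.

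Let $P$ be a minimal $g$-invariant subgroup of $P_1$ with $P^\Sigma=V$. By Maschke's theorem, the kernel of $P/\Phi(P)\to V$ has a $g$-invariant complement, and so this kernel is trivial by minimality. Hence $\langle g\rangle$ permutes the non-trivial linear characters of $P/\Phi(P)$ in orbits of length $f$.

By Lemma \ref{fitting}, $M=N\otimes\overline{\F}_q$ is a faithful $P$-module of dimension $D$. It is completely reducible because $q\neq p$, and $g$ permutes the isomorphism types of its constituents. Suppose that all constituents have dimension $1$. Then one of them is a non-trivial character $\theta$, and some power of $\theta$ is a non-trivial character of $P/\Phi(P)$. So $\theta$ has at least $f$ conjugates under $\langle g\rangle$, and $D\geq f$.

Otherwise some constituent $Y$ has dimension greater than $1$. As $p$-groups are monomial, $Y$ is induced from a maximal subgroup $P_0$ of $P$. Thus $Y\otimes\psi\cong Y$ for a linear character $\psi$ with kernel $P_0$. It follows that $\psi$, and hence each of its $f$ conjugates, is a constituent of $M\otimes M^*$. So $D^2\geq f$.
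\end{proof}

\begin{lemma}\label{upper}
$|N|\leq b^{\,t}$, where $t=\lceil2j\ln v\rceil$.
\end{lemma}

\begin{proof}
Let $T$ be the translation group of a class $\Delta$, so that $|T|=q^j$. For each block $\beta$ of $\D_\Delta$, the stabilizer $T_\beta$ is a proper subgroup of $T$. The intersection of these stabilizers is normal in $G_\Delta^\Delta$, and is therefore trivial. So there are blocks $\beta_1,\dots,\beta_j$ of $\D_\Delta$, not necessarily distinct, with $T_{\beta_1}\cap\dots\cap T_{\beta_j}=1$.

Let $1\neq\tau\in T$. For every $h\in G_\Delta$, the translation $\tau$ moves one of $\beta_1^h,\dots,\beta_j^h$. Averaging over $h$, we see that $\tau$ moves a proportion at least $1/j$ of the blocks of $\D_\Delta$. More than half of the blocks of $\D$ meet $\Delta$. Hence $\tau$ moves $B\cap\Delta$ with probability greater than $1/(2j)$ when $B$ is a uniformly random block of $\D$.

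There are fewer than $v$ pairs $(\Delta,\tau)$, and $v(1-1/(2j))^t\leq1$. So there are blocks $B_1,\dots,B_t$ such that, for each pair $(\Delta,\tau)$, some $B_i\cap\Delta$ is moved by $\tau$. By Lemma \ref{fitting}, only the identity of $N$ fixes all the $B_i$. Thus $|N|\leq b^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $q=p$. By \eqref{eone}, $c$ divides $\ell(d-2)$. Since $\ell<c$, this forces $p\mid d-2$, so $p=2$. As $4\nmid d-2$, we get $\ell=c/2$, and then \eqref{eone} gives $c=d$.

If $q\neq p$, then Lemmas \ref{lower} and \ref{upper} give $t\log_2b\geq\sqrt{(d-1)/n}$. Since $v<d^3$, we have $t=O(\log^2d)$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the final dichotomy remains to be proved. Choose an invariant partition $\Sigma'$ properly refining $\Sigma$, with no invariant partition strictly between the two. Put $\D'=\D$ if $\Sigma'$ consists of singletons, and $\D'=\D^{\Sigma'}$ otherwise. Then $\Sigma$ gives a maximal partition of the points of $\D'$ into $d$ classes, and the stabilizer of each class is primitive on it. As $d>v^{1/3}$ is large, Theorem \ref{T1} applies to $\D'$ and $G^{\Sigma'}$.

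In case (1) of that theorem, a block of $\D'$ contains fewer than half of the points. Then $\D'=\D$ by Lemma \ref{basic}(3), and conclusion (1) holds. In case (2), $\D$ has at least as many blocks as $\D'$, so $\log_2b\geq v^{1/6-o(1)}$. Since $\lambda v(v-1)=bk(k-1)$, we have $\lambda>b/v^2$, and conclusion (2) holds for large $v$.
\end{proof}

\section{Examples and proofs of the corollaries}\label{examples}

\begin{lemma}\label{wreath}
Let $G_0$ be a solvable flag-transitive group of a $2$-design $\D_0$ with $c$ points and block size $\ell$. Suppose that the number $d$ in \eqref{dformula} is a prime power. Then $G_0\wr AGL_1(d)$ is a solvable flag-transitive, point-imprimitive group of a $2$-design with $cd$ points and block size $\ell(d-1)$.
\end{lemma}

\begin{proof}
Take $d$ disjoint copies of $\D_0$, indexed by $\F_d$. Form a block by omitting one copy and choosing any block of $\D_0$ in each of the others. The wreath product is flag-transitive, since $AGL_1(d)$ is $2$-transitive. The proportion of blocks containing two given points is
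\[
\frac{d-1}{d}\cdot\frac{\ell(\ell-1)}{c(c-1)}\qquad\text{or}\qquad\frac{d-2}{d}\cdot\frac{\ell^2}{c^2},
\]
according as the points lie in the same copy or not. These two numbers are equal by \eqref{dformula}.
\end{proof}

\begin{remark}\label{exception}
The hypothesis $v>v_0$ cannot be removed from Theorem \ref{main}. Take nine classes of size $5$, indexed by the points of $AG_2(3)$. Form a block by choosing two points in each of the six classes off a line. Every pair of points lies in $1/15$ of the blocks, and the solvable group $AGL_1(5)\wr AGL_1(9)$ is flag-transitive. This design is of type 2, with $R=3$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{param}]
The condition is necessary by Theorem \ref{main} and Lemma \ref{basic}(5), and it is sufficient by Lemma \ref{wreath}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{davies}]
We may assume that $2^{v^{1/7}}>v$ for all $v>v_0$. Then $\lambda>k$ in case (2) of Theorem \ref{main}, so the inequality is strict and $\D$ is not symmetric. In case (1) we have $k=\ell(2\ell-1)$ and $\lambda/r=(\ell-1)/(2\ell-1)$. By Fisher's inequality $\lambda\geq\ell(\ell-1)$, with equality exactly when $\D$ is symmetric. The claimed bound is strictly increasing in $\lambda$, and it equals $k$ when $\lambda=\ell(\ell-1)$. This proves the first two assertions.

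For existence, let $F=\F_{2^m}$ and let $\mathrm{Tr}$ be the absolute trace. The translates of
\[
B=\{(x,y)\in F^2:\mathrm{Tr}(xy)=1\}
\]
form a symmetric design with the stated parameters \cite{Ka2}. Consider the maps
\[
(x,y)\mapsto(\alpha x,\ \alpha^{-1}(y+Ax)),
\]
where $\alpha\in F^*$ and $A$ is an $\F_2$-linear map with $\mathrm{Tr}(x\cdot Ax)=0$ for all $x$. They form a group $K$ which preserves $B$ and is an extension of a $2$-group by a cyclic group. If $(x,y)\in B$ and $\mathrm{Tr}(xz)=0$, then $A\xi=\mathrm{Tr}(\xi y)z+\mathrm{Tr}(\xi z)y$ is such a linear map, and $Ax=z$. Hence $K$ is transitive on $B$. So $F^2\rtimes K$ is solvable and flag-transitive, and it preserves the partition given by the first coordinate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chains}]
Let $G$ be solvable and flag-transitive. Let $\Sigma_0,\dots,\Sigma_h$ be an unrefinable chain of invariant partitions, running from the partition into singletons to the partition with one class. For $i\geq1$, let $\D_i$ be the design induced on a class of $\Sigma_i$, with $c_i$ points and block size $\ell_i$. By Lemma \ref{basic}(1), the ratio
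\[
\rho=\frac{c_i-1}{c_i-\ell_i}=\frac{a}{a-a'}
\]
does not depend on $i$.

Fix $i_0\geq2$ with $2^{i_0}>v_0$. For $i\geq i_0$, Theorem \ref{main} applies to $\D_i$ and its maximal partition into $d_i=c_i/c_{i-1}$ classes. So $d_i$ is a prime power, $d_i-1=\rho\,\ell_{i-1}$ and $\ell_i=\ell_{i-1}(d_i-1)$. Therefore
\[
d_{i+1}=(d_i-1)^2+1\qquad(i_0\leq i<h).
\]
By Lebesgue's theorem \cite{Le}, $z^2+1$ is not a proper power for any positive integer $z$. So $d_i$ is prime for $i>i_0$. Taking $x=d_{i_0+1}-1$, we see that (1) implies (2).

Conversely, let $x$ be as in (2). The group $AGL_1(x+1)$ is flag-transitive on the design of all $x$-subsets of $x+1$ points, for which $\rho=x$. Apply Lemma \ref{wreath} repeatedly. Before the $i$-th application the block size is $x^{2^i-1}$, so \eqref{dformula} gives the prime $d=x^{2^i}+1$. Each application lengthens the chain of invariant partitions by one, and (1) follows.
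\end{proof}

For example, the five known Fermat primes give a $2$-design with $v=2^{32}-1$ and $k=2^{31}$ on which a solvable flag-transitive group preserves a chain of four non-trivial partitions.

\end{document}
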